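\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{a^{\dagger}}
\newcommand{\nn}[2]{\|#1\|_{(#2)}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\diag}{diag}

\begin{document}
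\title[Stochastic gauges for interacting bosons]{Stochastic gauges for interacting bosons: boundary terms, optimal sampling and the critical time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive-$P$ method writes the density operator of interacting bosons as an average over a diffusion, provided that certain boundary terms vanish. Stochastic gauges were introduced to remove these terms, but have had to be tested model by model. For a large class of multimode master equations, we construct an explicit gauge that does not explode, has no boundary terms and has bounded estimators on any prescribed time interval. For the closed Bose--Hubbard model, this gauge has the smallest sampling error for the density operator among all gauges without boundary terms, and we find the critical time beyond which no such gauge exists. We also prove that the unweighted method, with any diffusion gauge and any linear damping, is not an exact representation of the Bose--Hubbard density operator on any time interval.
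\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The positive-$P$ representation~\cite{DG80} turns the master equation of $M$ bosonic modes into a stochastic differential equation (SDE) for $2M$ complex variables. It is a standard tool in quantum optics and in the theory of Bose gases. Its derivation discards boundary terms at infinity, and simulations have long shown that this can give wrong answers~\cite{SG89,GGD97}. The gauge-$P$ representation~\cite{DD02} adds a random weight and free \emph{gauge} functions, which one hopes to choose so that the boundary terms vanish. Two questions have remained open. Is there a choice that provably works for general interacting systems? Which choice has the smallest sampling error? We answer the first for the class of models below, and the second for the closed Bose--Hubbard model.

Let $a_1,\dots,a_M$ be the annihilation operators on the Fock space with basis $|m\rangle$, $m\in\mathbb Z_{\ge0}^M$, and put $|m|=\sum_jm_j$. We consider the master equation
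\begin{equation}\label{ME}\tag{ME}
\dot\rho_t=\LL\rho_t,\qquad \LL\rho=-\ii[H,\rho]+\sum_L\big(L\rho L^\dagger-\tfrac12L^\dagger L\rho-\tfrac12\rho L^\dagger L\big),
\end{equation}
with finitely many jump operators $L$. Fix \emph{charges} $q_1,\dots,q_M\ge1$ and let $Q=\sum_jq_j\ad_ja_j$. We say that the monomial $(\ad)^ma^{m'}$ creates the charge $q\cdot m$ and annihilates the charge $q\cdot m'$.

Throughout, $H$ is a symmetric polynomial whose monomials have $|m|,|m'|\le2$. We write $H=H_0+H_1$, where $H_0$ collects the monomials with $q\cdot m=q\cdot m'$. Each $L$ is a combination of monomials of degree one or two with $|m|\le1$, all of which create the same charge $\ell_L^+$ and annihilate the same charge $\ell_L^-$. With $\ell_L=\ell^-_L-\ell^+_L$, we assume one of the following:
\begin{gather}
\deg H_1\le1,\quad\text{and }\ \ell_L\ge0\ \text{ for all }L;\label{A1}\tag{A1}\\
\deg H_1\le3,\quad \deg L=1\text{ whenever }\ell_L<0,\quad\text{and}\quad\liminf_{|x|\to\infty}|x|^{-4}\sum_{L:\,\ell_L>0}|L[x]|^2>0.\label{A2}\tag{A2}
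\end{gather}
Here, for a polynomial $F$ in $\ad,a$, the symbol $F(u,v)$ is obtained by normal ordering and substituting $\ad\to u$, $a\to v$, and $F[x]=F(\bar x,x)$ for $x\in\C^M$.

Condition~\eqref{A1} allows arbitrary two-body interactions, coherent driving, dephasing, and one- and two-particle loss. With $q=(1,2)$ it also covers the parametric oscillator with a quantised pump. Condition~\eqref{A2} admits two-photon driving and thermal gain when every mode has two-photon loss. Our main example, which satisfies~\eqref{A1} with $Q=N:=\sum_j\ad_ja_j$, is the Bose--Hubbard model
\begin{equation}\label{BH}\tag{BH}
H=\sum_{j,k}\omega_{jk}\ad_ja_k+\frac U2\sum_j(\ad_j)^2a_j^2+\sum_j(f_j\ad_j+\bar f_ja_j),\qquad L\in\operatorname{span}\{a_1,\dots,a_M\},
\end{equation}
with $\omega$ Hermitian and $U\in\R\setminus\{0\}$. It is \emph{closed} if $f=0$ and there are no jump operators.

We write $u\cdot v=\sum_ju_jv_j$, without conjugation, and $|\cdot|$ for the Euclidean norm of a vector or matrix. For $z=(\alpha,\beta)\in\C^{2M}$, let $z^\sharp=(\beta,\alpha)$ and let $K(z)$ be the rank-one operator with entries $K(z)_{mm'}=\alpha^m\beta^{m'}/\sqrt{m!\,m'!}$. For $p=(p',p'')\in\C^{2M}$, set
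\begin{equation}\label{eq:symbol}
\begin{aligned}
h(z,p)={}&-\ii H(p',\alpha)+\ii H(\beta,p'')\\
&+\sum_L\Big(L(p',\alpha)L^\dagger(\beta,p'')-\tfrac12(L^\dagger L)(p',\alpha)-\tfrac12(L^\dagger L)(\beta,p'')\Big).
\end{aligned}
\end{equation}
This polynomial has the form $V(z)+A_0(z)\cdot p+\frac12p\cdot D(z)p$ with $D$ symmetric. The positive-$P$ drift is $A(z)=A_0(z)+D(z)z^\sharp$, and the gauge-$P$ equations are
\begin{equation}\label{GP}\tag{GP}
\dd z_t=(A(z_t)-B_tg_t)\,\dd t+B_t\,\dd W_t,\qquad \dd\Omega_t=\Omega_t\,g_t\cdot\dd W_t,\qquad B_tB_t^\top=D(z_t).
\end{equation}
Here $W$ is a real $(\FF_t)$-Brownian motion of any finite dimension. A \emph{gauge} on $[0,T]$ consists of progressively measurable complex $B,g$ with $\int_0^T(|B_t|^2+|g_t|^2)\dd t<\infty$ a.s., together with a continuous solution of~\eqref{GP}. This includes all drift and diffusion gauges of~\cite{DD02}. The positive-$P$ method is the case $g\equiv0$. The estimator of $\rho_t$ is
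\[
\sigma_t=w_tK(z_t),\qquad w_t=\Omega_te^{-\alpha_t\cdot\beta_t}.
\]

\subsection{Overview of the main results}\label{subsec:overview}
Let $(P_t)$ be the semigroup of~\eqref{ME} on the trace class (Appendix~\ref{app:semigroup}), and let $\rho_t=P_t\rho_0$ for a density operator $\rho_0$. For every bounded operator $O$ and every $T'\le T$, the process
\begin{equation}\label{eq:locmart}
\tr(O\,P_{T'-t}\sigma_t),\qquad t\in[0,T'],
\end{equation}
is a local martingale. This is the content of the formal derivation, and a boundary term is the mass that is lost when the localisation is removed. We call a gauge \emph{exact on $[0,T]$} if each process~\eqref{eq:locmart} is a true martingale with mean $\tr(O\rho_{T'})$. Equivalently, the estimator of every bounded observable is integrable and unbiased, and stays so when the simulation is restarted at an intermediate time.

Table~\ref{table} lists our results. The trace and Hilbert--Schmidt norms are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$; they agree on $\sigma_t$.

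\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Model}&\textbf{Gauge}&\textbf{Exact on $[0,T]$}&\textbf{Size of $\|\sigma_T\|_1$}\\
\midrule
\eqref{A1}&explicit, depends on $T$&for every $T$&bounded\\
\eqref{A2}&explicit, autonomous&for every $T$&at most $Ce^{CT}$\\
closed \eqref{BH}&best possible&for every $T$&$\exp(\bar n(e^{|U|T}-1))$\\
\eqref{BH}&any with $g\equiv0$&for no $T>0$&---\\
\bottomrule
\end{tabular}
\medskip
\caption{Theorems~\ref{thm:exact}--\ref{thm:unweighted} for a coherent initial state with mean particle number $\bar n>0$. For general initial states, the available time is governed by the exponential moments of $Q$.}\label{table}
\end{table}

\subsection{Discussion of the results}
Our gauge is given by one formula for all models in the class. It uses the same $2M+1$ variables as the usual method and needs no cutoff in the particle number. The bound on $\sigma_t$ holds along almost every path, so the rare large contributions (``spikes'') seen in simulations cannot occur in the continuous-time process.

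For the closed Bose--Hubbard model, the bound is doubly exponential in $T$, and no exact gauge does better. The same lower bound shows that gauges cannot always remove boundary terms. For a single mode in a thermal state of mean occupation $\bar n$, exact gauges exist before the time $|U|^{-1}\log(1+1/\bar n)$ and do not exist after it.

The negative results concern the density operator as a whole. They do not prevent particular low-order moments from being estimated well, as they often are under strong damping. We do not treat time discretisation, nor gain or two-photon driving outside~\eqref{A2}.

\subsection{Prior work on boundary terms and gauges}
Gilchrist, Gardiner and Drummond~\cite{GGD97} related boundary terms to power-law tails and to trajectories of the drift that escape in finite time. Deuar and Drummond~\cite{DD02} designed gauges for the single-mode absorber and laser, tested them numerically, and left gauge optimisation as an open problem. In~\cite{DD03} they stress that removing the escaping trajectories does not guarantee the absence of boundary terms, and that gauges must be checked case by case. Gauges tuned to low-order observables, and in some cases to a target time, appear in~\cite{POC01,DD06,WCRD17}.

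The closest work is that of Carusotto, Castin and Dalibard~\cite{CCD01} on closed Bose gases. For a scheme based on states with a fixed particle number, which is not a gauge of~\eqref{GP}, they bound the variance at all times. For coherent states they choose the weight so that $\|\sigma_t\|_2$ has no martingale part, and we borrow this idea. Their ``simple coherent'' scheme corresponds to $\theta_t\equiv0$ in~\eqref{eq:gauge} below. It minimises the instantaneous growth of the norm, but Carusotto and Castin~\cite{CC02} showed that its variance is infinite.

More recently, Shi et al.~\cite{SFDGS26} found that positive-$P$ simulations of multimode cat states give the wrong parity, and that single-mode gauges bring no significant improvement. Cao and Zhong~\cite{CZ26} train neural-network gauges for~\eqref{BH} on finitely many necessary conditions for exactness. These two models satisfy~\eqref{A2} and~\eqref{A1}, respectively. We know of no earlier proof of exactness for a gauge in such interacting multimode systems, and of no earlier finite-time lower bound that is sharp over all gauges.

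\subsection{Structure of the paper}
Section~\ref{sec:main} states the theorems and explains the mechanism behind them. Sections~\ref{sec:exact}, \ref{sec:optimal} and~\ref{sec:unweighted} each prove one theorem. Two auxiliary facts are deferred to the appendix.

\section{Main results}\label{sec:main}

Extend the charges by $q_{M+j}=q_j$ and regard $q$ as a diagonal matrix. For $\theta\in\R$, let $S_\theta=e^{\theta Q/2}$. For $\sigma=wK(z)$ define
\[
\nn{\sigma}{\theta}:=\|S_\theta\sigma S_\theta\|_1=|w|\exp\big(\tfrac12|e^{\theta q/2}z|^2\big).
\]
This increases with $\theta$, and $\nn\sigma0=\|\sigma\|_1$.

\subsection{Statements}
Given a function $t\mapsto\theta_t\ge0$, our gauge is
\begin{equation}\label{eq:gauge}
B_t=B(\theta_t,z_t),\qquad g_t=B_t^\top\big(z_t^\sharp-e^{\theta_tq}\bar z_t\big).
\end{equation}
The matrix $B(\theta,z)$ is affine in $z$. It is written down in Section~\ref{subsec:noise}, together with a constant $\kappa_0$ that depends only on the coefficients of~\eqref{ME}.

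\begin{theorem}\label{thm:exact}
Let $T>0$. Under~\eqref{A1}, take $\theta_t=\eps+\kappa(T-t)$ with any $\eps\ge0$ and $\kappa>\kappa_0$. Under~\eqref{A2}, take $\theta_t\equiv\eps$ with any $\eps>0$.
\begin{enumerate}
\item In the gauge~\eqref{eq:gauge}, the equations~\eqref{GP} have a unique strong solution on $[0,T]$ from every starting point. There is a constant $C$, independent of the starting point and, under~\eqref{A2}, of $T$, such that almost surely
\begin{equation}\label{eq:pathwise}
\nn{\sigma_t}{\theta_t}\le e^{Ct}\nn{\sigma_0}{\theta_0}\qquad\text{for all }t\in[0,T].
\end{equation}
\item Suppose that $\tr(e^{\theta Q}\rho_0)<\infty$ for some $\theta>\theta_0$. Then the starting point can be sampled so that $\E\sigma_0=\rho_0$ and $\nn{\sigma_0}{\theta_0}$ is deterministic. The gauge is then exact on $[0,T]$, and $\rho_t=\E\sigma_t$ as a trace-class integral. If $\eps>0$, then each $\Omega_t\beta_t^m\alpha_t^{m'}$ is a bounded random variable with mean $\tr((\ad)^ma^{m'}\rho_t)$.
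\end{enumerate}
\end{theorem}

The moment condition holds for every $T$ if $\rho_0$ is a coherent, Fock or cat state. Under~\eqref{A2}, a small $\eps$ also accommodates thermal and squeezed states.

For~\eqref{BH} we have $\kappa_0=|U|$ and $B=\diag(\sqrt{-\ii U}\alpha,\sqrt{\ii U}\beta)$. In the closed case, the choice $\theta_t=|U|(T-t)$ gives a noisy Gross--Pitaevskii equation with a time-dependent coupling,
\begin{equation}\label{eq:BHgauge}
\dd\alpha_j=-\ii\Big((\omega\alpha)_j+Ue^{|U|(T-t)}|\alpha_j|^2\alpha_j\Big)\dd t+\sqrt{-\ii U}\,\alpha_j\,\dd W_j,
\end{equation}
and the same equation for $\bar\beta$ with independent noise.

\begin{theorem}\label{thm:optimal}
Consider the closed model~\eqref{BH} and let $T>0$.
\begin{enumerate}
\item Every gauge that is exact on $[0,T]$ satisfies
\[
\E\big[\|\sigma_T\|_1\,\big|\,\FF_0\big]\ge\nn{\sigma_0}{|U|T}\qquad\text{and}\qquad\E\|\sigma_T\|_1\ge\tr\big(e^{|U|TN}\rho_0\big).
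\]
\item The gauge~\eqref{eq:gauge} with $\theta_t=|U|(T-t)$ satisfies $\|\sigma_T\|_1=\nn{\sigma_0}{|U|T}$ almost surely. It is exact whenever this variable is integrable and $\E\sigma_0=\rho_0$. It then minimises every moment of $\|\sigma_T\|_1$ of order at least one among exact gauges with the same initial law. If $\rho_0$ is coherent with mean particle number $\bar n$, then, over all exact gauges and all initial laws,
\begin{equation}\label{eq:mse}
\min\E\|\sigma_T-\rho_T\|_2^2=\exp\big(2\bar n(e^{|U|T}-1)\big)-1.
\end{equation}
\item Let $T_*=|U|^{-1}\sup\{\theta\ge0:\tr(e^{\theta N}\rho_0)<\infty\}$. A gauge that is exact on $[0,T]$ exists if $T<T_*$, and does not exist if $T>T_*$.
\end{enumerate}
\end{theorem}

The last theorem shows that the random weight cannot be dispensed with, however strong the damping.

\begin{theorem}\label{thm:unweighted}
Consider~\eqref{BH} with any drive and loss. Let $T>0$, and suppose that $\rho_t$ is not the vacuum for some $t\in[0,T)$. Then no gauge with $g\equiv0$ is exact on $[0,T]$.
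\end{theorem}

\subsection{Probabilistic intuition}
Take the closed model~\eqref{BH}. The constraint $BB^\top=D$ forces $|B|^2\ge|U||z|^2$, so $\|\sigma_t\|_1$ grows at a rate of at least $\frac12|U||z_t|^2$ in every gauge. Attaining this rate at each instant produces the factor $\exp(\frac12|U|\int_0^T|z_t|^2\dd t)$. The noise is multiplicative, so $|z_t|$ then has tails of lognormal type, and the factor is not integrable. The remedy is to include the future growth in the norm. Decreasing $\theta$ at speed $|U|$ lowers $\log\nn{\sigma}{\theta}$ at the rate $\frac12|U|e^\theta|z|^2$, which is exactly what the noise adds.

\subsection{Time-dependent Lyapunov functions}
All three proofs study $|w_t|e^{\varphi(t,z_t)}$ through one identity, Lemma~\ref{lem:growth}. For Theorem~\ref{thm:exact}, $\varphi$ is quadratic. Its decreasing coefficient is an instance of the shrinking scales of norms used in Cauchy--Kovalevskaya theory~\cite{Ovs65}. For Theorem~\ref{thm:optimal}, we need a truncation of this $\varphi$ that keeps the sharp constant, and we get it from the backward equation of a geometric Brownian motion. Mijatovi\'c and Xie~\cite[Sec.~2.3]{MX26} use the backward equation of a Bessel process in a similar way to obtain sharp moment thresholds. For Theorem~\ref{thm:unweighted}, we find functions with a factor $|\alpha|^J$ that grow at the rate $J^{4/3}$, whereas exactness only allows a total growth of $e^{O(J\log J)}$.

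\section{Exact gauges}\label{sec:exact}

\subsection{The growth identity}
Write $\partial_j$ and $\bar\partial_j$ for the Wirtinger derivatives in $z_j$. We have $a_jK=\alpha_jK$, $\ad_jK=\partial_{\alpha_j}K$, $K\ad_j=\beta_jK$ and $Ka_j=\partial_{\beta_j}K$. Hence
\begin{equation}\label{eq:LK}
\LL K=\DD K,\qquad\text{where}\quad\DD=V+A_0\cdot\partial+\tfrac12\textstyle\sum_{j,k}D_{jk}\partial_j\partial_k.
\end{equation}
Taking traces gives $\DD e^{\alpha\cdot\beta}=0$, that is, $h(z,z^\sharp)+\sum_{j\le M}D_{j,M+j}=0$. With $\tilde g=g-B^\top z^\sharp$, this identity and It\^o's formula turn~\eqref{GP} into
\begin{equation}\label{eq:wz}
\dd z=(A_0-B\tilde g)\dd t+B\,\dd W,\qquad\dd w=w(V\dd t+\tilde g\cdot\dd W).
\end{equation}
Consequently, if $u(t,z)$ is $C^1$ and entire in $z$, then
\begin{equation}\label{eq:holo}
\dd(wu)=w(\partial_t+\DD)u\,\dd t+w(u\tilde g+B^\top\partial u)\cdot\dd W.
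\end{equation}
By Appendix~\ref{app:semigroup}, $u(t,z)=\tr(OP_{T'-t}K(z))$ solves $(\partial_t+\DD)u=0$. Thus~\eqref{eq:locmart} is a continuous local martingale.

\begin{lemma}\label{lem:growth}
Let $\varphi(t,z)$ be real and of class $C^{1,2}$, and put $p=2\partial\varphi$ and $\eta=g+B^\top(p-z^\sharp)$. In every gauge, $Y_t=|w_t|e^{\varphi(t,z_t)}$ satisfies $\dd Y=Y(R\,\dd t+\re\eta\cdot\dd W)$, where
\begin{equation}\label{eq:R}
R=\partial_t\varphi+\re h(z,p)+\re\sum_{j,k}D_{jk}\partial_j\partial_k\varphi+\Lev_\varphi(B)+\tfrac12|\im\eta|^2
\end{equation}
and $\Lev_\varphi(B)=\sum_{j,k}(BB^*)_{jk}\,\partial_j\bar\partial_k\varphi$.
\end{lemma}

\begin{proof}
We may assume $w_0\ne0$. By~\eqref{eq:wz},
\begin{align*}
\dd\log|w|&=\re(V-\tfrac12\tilde g\cdot\tilde g)\dd t+\re\tilde g\cdot\dd W,\\
\dd\varphi&=\Big(\partial_t\varphi+\re\big(p\cdot(A_0-B\tilde g)\big)+\re\sum D_{jk}\partial_j\partial_k\varphi+\Lev_\varphi(B)\Big)\dd t+\re(B^\top p)\cdot\dd W.
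\end{align*}
Since $\eta=\tilde g+B^\top p$, we have $-\frac12\tilde g\cdot\tilde g-p\cdot B\tilde g=\frac12p\cdot Dp-\frac12\eta\cdot\eta$. Passing from $\log Y$ to $Y$ adds $\frac12|\re\eta|^2$ to the drift, and $|\re\eta|^2-\re(\eta\cdot\eta)=|\im\eta|^2$.
\end{proof}

\subsection{The noise matrix}\label{subsec:noise}
Put $\zeta=e^{\theta q/2}z$ and $h_\theta(\zeta,\xi)=h(e^{-\theta q/2}\zeta,e^{\theta q/2}\xi)$. In~\eqref{eq:symbol}, this rescaling leaves the terms from $H_0$ and $L^\dagger L$ unchanged, and multiplies $L(p',\alpha)L^\dagger(\beta,p'')$ by $e^{-\theta\ell_L}$.

As $h$ has total degree at most four, the part of $h_\theta$ that is quadratic in $\xi$ is a finite sum
\[
\sum_\nu c_\nu e^{-\theta\lambda_\nu}\,u_\nu v_\nu\,\xi_{j_\nu}\xi_{k_\nu},\qquad u_\nu,v_\nu\in\{1,\zeta_1,\dots,\zeta_{2M}\},
\]
with $c_\nu\in\C$ and $\lambda_\nu\in\R$. Under~\eqref{A1}, all $\lambda_\nu\ge0$. Let $b_\nu=(c_\nu/2)^{1/2}e^{-\theta\lambda_\nu/2}$, and let $(\mathbf e_j)$ be the standard basis of $\C^{2M}$. Define $\tilde B$ to have, for each $\nu$, the two columns
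\[
b_\nu(u_\nu\mathbf e_{j_\nu}+v_\nu\mathbf e_{k_\nu})\qquad\text{and}\qquad\ii b_\nu(u_\nu\mathbf e_{j_\nu}-v_\nu\mathbf e_{k_\nu}),
\]
omitting those that vanish identically. Then $\frac12(\tilde B^\top\xi)\cdot(\tilde B^\top\xi)$ equals the sum above. Hence $B(\theta,z):=e^{-\theta q/2}\tilde B$ satisfies $BB^\top=D$. Moreover, $|\tilde B|^2=\sum_\nu|c_\nu|e^{-\theta\lambda_\nu}(|u_\nu|^2+|v_\nu|^2)$. Under~\eqref{A1}, for all $\theta\ge0$,
\begin{equation}\label{eq:noise}
|\tilde B|^2\le\kappa_0|\zeta|^2+C,\qquad\text{where}\quad\kappa_0:=\max_j\sum_\nu|c_\nu|\big(\mathbf 1_{\{u_\nu\equiv\zeta_j\}}+\mathbf 1_{\{v_\nu\equiv\zeta_j\}}\big).
\end{equation}
Under~\eqref{A2}, for fixed $\theta$, we only need $|\tilde B|^2\le C(1+|\zeta|^2)$.

\subsection{Non-explosion and exactness}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\zeta=e^{\theta_tq/2}z$ and write $\zeta=(x,\bar y)$ with $x,y\in\C^M$. At $\xi=\bar\zeta$, the symbols in $h_\theta$ that act from the left are evaluated as $F[x]$, and those that act from the right as $F[y]$. Put $\Lambda_L=|L[x]|^2+|L[y]|^2$. Constants may depend on $\kappa$ and on the range of $\theta_t$.

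\step{Non-explosion.}
In the gauge~\eqref{eq:gauge}, $\tilde g=-B^\top e^{\theta_tq}\bar z$. So~\eqref{eq:wz} becomes an SDE with locally Lipschitz coefficients,
\[
\dd\zeta=\big(\tfrac12\dot\theta_tq\zeta+(\partial_\xi h_{\theta_t})(\zeta,\bar\zeta)\big)\dd t+\tilde B\,\dd W.
\]
The drift of $\sum_jq_j|\zeta_j|^2$ is $2\re(\mathcal Eh_{\theta_t})(\zeta,\bar\zeta)+O(1+|\zeta|^2)$, where $\mathcal E=\sum_jq_j\xi_j\partial_{\xi_j}$. The operator $\mathcal E$ multiplies a monomial acting from the left by the charge it creates, and one acting from the right by the charge it annihilates.

Each monomial of $H_0$ receives the same factor as its adjoint. Thus $H_0$ contributes nothing to $\re\mathcal Eh_\theta$. The contribution of $H_1$ is a polynomial of degree at most $\deg H_1$. The symbol of $L^\dagger L$ is the product of the symbols of $L^\dagger$ and $L$, up to terms of degree at most two. Therefore $L$ contributes
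\[
2\ell_L^+e^{-\theta\ell_L}\re\big(L[x]\overline{L[y]}\big)-\tfrac12(\ell_L^++\ell_L^-)\Lambda_L+O(1+|\zeta|^2).
\]
If $\ell_L\ge0$, this is at most $-\frac12\ell_L\Lambda_L+O(1+|\zeta|^2)$. If $\deg L=1$, it is $O(1+|\zeta|^2)$. Under~\eqref{A2}, the negative quartic terms absorb the contribution of $H_1$. In both cases the drift of $\sum_jq_j|\zeta_j|^2$ is at most $C(1+|\zeta|^2)$, so $\zeta$ does not explode by Khasminskii's test~\cite[Thm~3.5]{Kha12}. The weight $\Omega$ is then given by a stochastic exponential.

\step{The pathwise bound.}
Apply Lemma~\ref{lem:growth} with $\varphi=\frac12|\zeta|^2$. Then $Y_t=\nn{\sigma_t}{\theta_t}$, $p=e^{\theta_tq}\bar z$, $\partial_j\partial_k\varphi=0$ and $\eta=0$. Hence $\dd Y=YR\,\dd t$, with
\begin{equation}\label{eq:Rquad}
R=\tfrac12\dot\theta_t\sum_jq_j|\zeta_j|^2+\re h_{\theta_t}(\zeta,\bar\zeta)+\tfrac12|\tilde B|^2.
\end{equation}
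The number $F[x]$ is the expectation of $F$ in the normalised coherent state of amplitude $x$. So $H_0[x]$ is real, and $(L^\dagger L)[x]\ge|L[x]|^2$ by Cauchy--Schwarz. It follows that
\begin{equation}\label{eq:reh}
\re h_\theta(\zeta,\bar\zeta)\le C(1+|\zeta|)^{d}-\tfrac12\sum_L(1-e^{-\theta\ell_L})\Lambda_L,
\end{equation}
where $d=1$ under~\eqref{A1} and $d=3$ under~\eqref{A2}. Under~\eqref{A1}, the bound~\eqref{eq:noise} and $q_j\ge1$ give $R\le-\frac12(\kappa-\kappa_0)|\zeta|^2+C(1+|\zeta|)$. Under~\eqref{A2}, we get $R\le-c|\zeta|^4+C(1+|\zeta|^3)$ with $c>0$. In both cases $R$ is bounded above, which proves~\eqref{eq:pathwise}.

\step{Exactness.}
If $\nn{\sigma_0}{\theta_0}$ is integrable, then~\eqref{eq:pathwise} dominates the local martingales~\eqref{eq:locmart} by an integrable variable. They are therefore martingales, and
\begin{equation}\label{eq:rep}
\E\sigma_t=P_t\,\E\sigma_0,\qquad t\in[0,T].
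\end{equation}
Lemma~\ref{lem:initial} supplies the initial law. Finally, let $\eps>0$ and $F=(\ad)^ma^{m'}$. The operator $S_{-\eps}FS_{-\eps}$ is bounded, and $S_\eps\sigma_tS_\eps$ is bounded in trace norm with mean $S_\eps\rho_tS_\eps$. Hence $\tr(F\sigma_t)=\Omega_t\beta_t^m\alpha_t^{m'}$ is bounded with mean $\tr(F\rho_t)$.
\end{proof}

\begin{remark}
For~\eqref{BH} with jump operators $\sqrt\gamma\,a_j$, $j\le M$, and constant $\theta$, the estimates~\eqref{eq:Rquad} and~\eqref{eq:reh} give $R\le-\frac12\big(\gamma(1-e^{-\theta})-|U|\big)|\zeta|^2+C(1+|\zeta|)$. If $\gamma>|U|$, any sufficiently large constant $\theta$ therefore yields~\eqref{eq:pathwise} for all $t\ge0$.
\end{remark}

\section{Optimality and the critical time}\label{sec:optimal}

From now on we consider~\eqref{BH}, for which $q_j=1$ and $D=\diag(-\ii U\alpha_j^2,\,\ii U\beta_j^2)$.

\subsection{Uniform integrability}
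To use local submartingales in lower bounds, we first derive uniform integrability from exactness.

\begin{lemma}\label{lem:UI}
For every $\delta>0$ there is $s_0\in(0,\infty]$, with $s_0=\infty$ in the closed case, such that the following holds. If a gauge is exact on $[0,T]$ and $T\le s_0$, then there is an integrable $\Xi$ with $\nn{\sigma_\tau}{-\delta}\le\E[\Xi\,|\,\FF_\tau]$ for all stopping times $\tau\le T$.
\end{lemma}

\begin{proof}
Let $X_s=P_sK(z)$. By~\eqref{eq:rep}, $X_s$ is the mean of the bounded process of Theorem~\ref{thm:exact} started from $(z,w)=(z,1)$. Taking expectations in~\eqref{eq:holo} with $u=K_{mm'}$ shows that $\dot X_s=\LL X_s$ entrywise. For a $C^1$ function $\vartheta_s\in[-\delta,-\delta/2]$, put
\[
\tilde X_s=S_{\vartheta_s}X_sS_{\vartheta_s},\qquad E_s=\|\tilde X_s\|_2^2,\qquad I_s=\sum_{m,m'}(|m|+|m'|)\,|(\tilde X_s)_{mm'}|^2.
\]
The entries of $X_s$ are bounded, so we may differentiate termwise:
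\[
\dot E_s=\dot\vartheta_sI_s+2\re\tr\big(\tilde X_s^\dagger S_{\vartheta_s}(\LL X_s)S_{\vartheta_s}\big).
\]
Since $H_0$ is symmetric and commutes with $N$, it contributes zero. Every other term of $S_{\vartheta_s}(\LL X_s)S_{\vartheta_s}$ is $\tilde X_s$ multiplied by at most two ladder operators and a bounded coefficient. Hence $\dot E_s\ge\dot\vartheta_sI_s-C(I_s+E_s)$, where $C=0$ in the closed case. Take $\vartheta_s=-\delta+Cs$ and $s_0=\delta/(2C)$. For $s\le s_0$ we get $E_0\le e^{\delta/2}E_s$. As $K(z)$ has rank one, this gives
\begin{equation}\label{eq:back}
\nn{K(z)}{-\delta}\le e^{\delta/4}\sum_{m,m'}e^{-\delta(|m|+|m'|)/4}\,\big|(P_sK(z))_{mm'}\big|.
\end{equation}

Now take an exact gauge. The linear map $O\mapsto\tr(O\sigma_T)$ from bounded operators to $L^1(\P)$ is everywhere defined and has closed graph. It is therefore bounded, so $\sup_{m,m'}\E|(\sigma_T)_{mm'}|<\infty$. Thus
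\[
\Xi=e^{\delta/4}\sum_{m,m'}e^{-\delta(|m|+|m'|)/4}|(\sigma_T)_{mm'}|
\]
is integrable. Optional sampling gives $(P_{T-\tau}\sigma_\tau)_{mm'}=\E[(\sigma_T)_{mm'}|\FF_\tau]$. The claim follows from~\eqref{eq:back} with $s=T-\tau$.
\end{proof}

\subsection{The sharp lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
We first show that every exact gauge satisfies, for all $\theta\in\R$,
\begin{equation}\label{eq:lower}
\E\big[\nn{\sigma_T}{\theta}\,\big|\,\FF_0\big]\ge\nn{\sigma_0}{\theta+|U|T}.
\end{equation}

\step{The Lyapunov function.}
For $k\ge1$, let $\chi_k(r)=k\log(1+r/k)$. On $[0,\infty)$ we have $\chi_k''\le0$ and $\chi_k'+r\chi_k''\ge0$. Also $\chi_k(r)\uparrow r$ as $k\to\infty$. Let $Z$ be a standard normal variable and set
\[
G(t,r)=\E\,\chi_k\Big(r\,e^{\theta+\sqrt{2|U|(T-t)}\,Z}\Big),\qquad t\in[0,T],\ r\ge0.
\]
The derivatives of $\chi_k$ are bounded, so $G$ is $C^{1,2}$. It inherits the two sign conditions and solves the backward heat equation in $\log r$:
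\begin{equation}\label{eq:G}
G_{rr}\le0,\qquad G_r+rG_{rr}\ge0,\qquad\partial_tG+|U|\,r(G_r+rG_{rr})=0.
\end{equation}

Apply Lemma~\ref{lem:growth} to $\varphi=\frac12G(t,r)$ with $r=|z|^2$. Here $p=G_r\bar z$ and $\partial_j^2\varphi=\frac12G_{rr}\bar z_j^2$. So $h(z,p)$ and $\sum_jD_{jj}\partial_j^2\varphi$ are purely imaginary. Moreover $|B|^2\ge\sum_j|D_{jj}|=|U|r$. By~\eqref{eq:G},
\[
2\Lev_\varphi(B)=G_r|B|^2+G_{rr}|B^\top\bar z|^2\ge(G_r+rG_{rr})|B|^2\ge-\partial_tG.
\]
Thus $R\ge0$, and $Y$ is a local submartingale in every gauge.

\step{Removing the localisation.}
Jensen's inequality gives $G(t,r)\le\chi_k(e^{\theta+|U|T}r)$. Hence $e^\varphi$ grows polynomially in $z$, and $Y_t\le C_k\nn{\sigma_t}{-1}$. By Lemma~\ref{lem:UI}, the variables $Y_\tau$, $\tau\le T$, are uniformly integrable. Therefore
\[
Y_0\le\E[Y_T|\FF_0]\le\E[\nn{\sigma_T}\theta|\FF_0].
\]
As $k\to\infty$, we have $G(0,r)\uparrow e^{\theta+|U|T}r$, which proves~\eqref{eq:lower}.

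The trace norm dominates the sum of the moduli of the diagonal entries, and $(\rho_0)_{mm}=\E(\sigma_0)_{mm}$. So~\eqref{eq:lower} also gives
\begin{equation}\label{eq:lower2}
\E\nn{\sigma_T}\theta\ge\tr\big(e^{(\theta+|U|T)N}\rho_0\big).
\end{equation}
Part~(1) is the case $\theta=0$.

\step{Attainment.}
Let $\theta_t=|U|(T-t)$. The proof of non-explosion in Section~\ref{sec:exact} applies unchanged. In~\eqref{eq:Rquad} we now have $\re h_\theta=0$ and $|\tilde B|^2=|U||\zeta|^2$, so $R=0$. Thus $\nn{\sigma_t}{\theta_t}$ is constant in time, and exactness follows by domination as before. The statement on moments follows from~(1) and Jensen's inequality.

For a coherent state of amplitude $x$, with $|x|^2=\bar n$, start from $z_0=(x,\bar x)$ and $\Omega_0=1$. Then
\[
\nn{\sigma_0}{|U|T}=\exp\big(\bar n(e^{|U|T}-1)\big)=\tr(e^{|U|TN}\rho_0).
\]
Since $\rho_T$ is pure, every exact gauge has $\E\|\sigma_T-\rho_T\|_2^2=\E\|\sigma_T\|_1^2-1$. Together with~(1), this proves~\eqref{eq:mse}.

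\step{The critical time.}
If $T<T_*$, then Lemma~\ref{lem:initial} and part~(2) give an exact gauge. Conversely, suppose that a gauge is exact on $[0,T]$. By Lemma~\ref{lem:UI}, the left side of~\eqref{eq:lower2} is finite for every $\theta<0$. Hence $T\le T_*$.
\end{proof}

\section{Necessity of the weight}\label{sec:unweighted}

We need an elementary inequality.

\begin{lemma}\label{lem:algebra}
Let $J\ge1$, $r\ge0$ and $0\le\mu\le r/4$. Let $s,s'$ be probability vectors in $\R^M$, and let $n\in\C^M$ satisfy $|n_j|=r(s_js'_j)^{1/2}$. Put
\begin{gather*}
b_j=(J+\mu)s_j-\tfrac32n_j,\qquad b'_j=\mu s_j'-\tfrac32n_j,\\
\Gamma=\sum_j(b_j^2-b_j'^2),\qquad\Delta=\Big(\sum_{j,k}s_js_k'|b_j-b_k'|^2\Big)^{1/2}.
\end{gather*}
Then $|\Gamma|+r\Delta\ge cJ^2$, where $c>0$ depends only on $M$.
\end{lemma}

\begin{proof}
Both $\sum_j|b_j-Js_j|$ and $\sum_j|b_j'|$ are at most $2r$. Hence $|\Gamma|\ge J^2/M-4Jr-8r^2$, which proves the claim when $r\le J/(16M)$.

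Let $r>J/(16M)$ and put $b_*=\sum_ks_k'b_k'$. Then $\Delta^2=\sum_js_j|b_j-b_*|^2+\sum_js_j'|b_j'-b_*|^2$. Since $|b_j|\le(J+2r)s_j^{1/2}$ and $|b_j'|\le2r(s_j')^{1/2}$, Cauchy--Schwarz gives
\[
E:=\sum_j\big(|b_j||b_j-b_*|+|b_j'||b_j'-b_*|\big)\le(J+2r)\sqrt{2M}\,\Delta\le C_Mr\Delta.
\]
Let $\Theta=|\Gamma|+E$ and $\Sigma=\sum_j(|b_j|+|b_j'|)$. The identity $\sum_j(b_j-b_j')=J$ implies both $\Sigma\ge J$ and $|\Gamma-Jb_*|\le E$. So $|b_*|\le\Theta/J$, and
\[
\frac{\Sigma^2}{2M}\le\sum_j(|b_j|^2+|b_j'|^2)\le E+|b_*|\Sigma\le\frac{2\Theta\Sigma}J.
\]
Thus $\Theta\ge J^2/(4M)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
Suppose that a gauge with $g\equiv0$ is exact. After a shift of time, we may assume that $\rho_0$ is not the vacuum. Then $(\rho_0)_{mm}>0$ for some $m\ne0$, so $\P(w_0\alpha_0\ne0)>0$. Fix $\iota\in(0,1)$ such that the event
\[
E_0=\big\{2\iota\le|\alpha_0|\le1/\iota,\ \ |w_0|e^{-|\alpha_0\cdot\beta_0|/2}\ge\iota\big\}
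\]
has positive probability. Define $\delta$ by $e^{-\delta}=7/8$. Exactness is preserved when $T$ is decreased, so we may assume that Lemma~\ref{lem:UI} applies.

\step{The Lyapunov function.}
Let $J>1/\iota$, $r=|\alpha||\beta|$, $\psi=(1+r^2)^{1/2}$ and $\eps_t=(1+t/T)/8$. On the region $\iota\le|\alpha|\le J$, consider
\[
\varphi(t,z)=J\log|\alpha|-\tfrac12\re(\alpha\cdot\beta)+\eps_t\psi.
\]
We claim that, if $T$ is small enough, there is $c>0$ such that in this region
\begin{equation}\label{eq:43}
R\ge cJ^{4/3}\qquad\text{for all large $J$ and every $B$ with $BB^\top=D$}.
\end{equation}
The vector $p=2\partial\varphi$ has the components
\[
p'=\Big(\frac J{|\alpha|^2}+\frac{\eps_t|\beta|^2}\psi\Big)\bar\alpha-\tfrac12\beta,\qquad p''=\frac{\eps_t|\alpha|^2}\psi\bar\beta-\tfrac12\alpha.
\]
We use the notation of Lemma~\ref{lem:algebra} with $s_j=|\alpha_j|^2/|\alpha|^2$, $s'_j=|\beta_j|^2/|\beta|^2$ (any probability vector if $\beta=0$), $n_j=\alpha_j\beta_j$ and $\mu=\eps_tr^2/\psi$. Let $v=(v',v'')=p-z^\sharp$. Then $\alpha_jv_j'=b_j$ and $\beta_jv_j''=b_j'$. Because $g=0$,
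\begin{equation}\label{eq:eta}
\eta=B^\top v,\qquad\eta\cdot\eta=v\cdot Dv=-\ii U\Gamma.
\end{equation}

\step{First-order terms.}
The part of $h(z,p)$ that contains $U$ is
\[
h_U=-\tfrac{\ii U}2\sum_j\big((b_j+n_j)^2-(b_j'+n_j)^2\big)=-\tfrac{\ii U}2\Big(\Gamma+2\sum_j(b_j-b_j')n_j\Big).
\]
Each $b_j-b_j'$ is real, so $\im\Gamma=-3\sum_j(b_j-b_j')\im n_j$. Hence $\re h_U=\frac U6\im\Gamma=\frac16\re(\eta\cdot\eta)$, and
\[
\re h_U+\tfrac12|\im\eta|^2\ge\tfrac16|\eta|^2.
\]
The remaining terms of $h$ are bounded by a constant times $|p'||\alpha|+|p''||\beta|+r+|p|+|z|$. We have $|p'|\le J/|\alpha|+|\beta|$, $|p''|\le|\alpha|\le J$ and $|\beta|\le\psi/\iota$. So these terms are at most $C_1(J+\psi)$ in modulus, with $C_1$ independent of $J$ and $T$. We decrease $T$ so that $\partial_t\varphi=\psi/(8T)\ge(C_1+1)\psi$.

\step{Second-order terms.}
The function $\varphi+\frac12\re(\alpha\cdot\beta)$ depends on $z$ only through the moduli $|z_j|$, and $\partial_j^2\re(\alpha\cdot\beta)=0$. Thus each $z_j^2\partial_j^2\varphi$ is real, and the third term in~\eqref{eq:R} vanishes.

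The function $\log|\alpha|$ is plurisubharmonic and $\re(\alpha\cdot\beta)$ is pluriharmonic. Further, $\psi=(1+|Z|^2)^{1/2}$ for the holomorphic map $Z=(\alpha_j\beta_k)_{j,k}$. The Levi form of $(1+|Z|^2)^{1/2}$ in a direction $Z'$ is
\[
\frac{|Z'|^2}{2\psi}-\frac{|\langle Z,Z'\rangle|^2}{4\psi^3}\ge\frac{|Z'|^2}{4\psi}.
\]
Hence $\Lev_\varphi(B)\ge X^2/(32\psi)$, where $X=(\sum_{j,k}|B^\top\partial Z_{jk}|^2)^{1/2}$. By~\eqref{eq:eta},
\[
(B^\top\partial Z_{jk})\cdot\eta=\partial Z_{jk}\cdot Dv=-\ii U\alpha_j\beta_k(b_j-b_k').
\]
So $X|\eta|\ge|U|r\Delta$, and also $|\eta|^2\ge|U||\Gamma|$. Collecting the terms of~\eqref{eq:R}, and using $\frac1{12}|\eta|^2+X^2/(32\psi)\ge X|\eta|/(10\sqrt\psi)$, we obtain
\[
R\ge\psi-C_1J+\frac{|\eta|^2}6+\frac{X^2}{32\psi}\ge\psi-C_1J+\frac{|U|}{12\sqrt\psi}\big(|\Gamma|+r\Delta\big).
\]
Now~\eqref{eq:43} follows from Lemma~\ref{lem:algebra} and $\max(\psi,J^2/\sqrt\psi)\ge J^{4/3}$.

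\step{Conclusion.}
Let $\tau=T\wedge\inf\{t:|\alpha_t|\notin(\iota,J)\}$. Since $\varphi\le J\log|\alpha|+\frac38|z|^2+\frac14$, we have
\[
Y_t\le2|\alpha_t|^Je^{-|\alpha_t|^2/16}\nn{\sigma_t}{-\delta}.
\]
By~\eqref{eq:43} and Lemma~\ref{lem:UI}, the process $\mathbf 1_{E_0}e^{-cJ^{4/3}t}Y_t$ stopped at $\tau$ is a submartingale. On $E_0$ we have $Y_0\ge\iota(2\iota)^J$. Distinguishing the cases $\tau=T$, $|\alpha_\tau|=\iota$ and $|\alpha_\tau|=J$, we get
\[
\iota(2\iota)^J\,\P(E_0)\le2\max\big\{J^Je^{-cTJ^{4/3}},\ \iota^J,\ J^Je^{-J^2/16}\big\}\,\E\,\Xi.
\]
The right side is $o((2\iota)^J)$ as $J\to\infty$, which is a contradiction.
\end{proof}

\appendix
\section{Proofs of auxiliary results}

\subsection{The semigroup}\label{app:semigroup}
By $(P_t)$ we mean a strongly continuous contraction semigroup on the trace class whose generator agrees with $\LL$ on matrices with finitely many non-zero entries.

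Existence follows from the minimal solution of Davies~\cite{Dav77}, in the following form~\cite{SHW17}. Suppose that $G$ generates a contraction semigroup on a Hilbert space, and that $\sum_L\|L\phi\|^2\le-2\re\langle\phi,G\phi\rangle$ on its domain. Then there is a strongly continuous, completely positive contraction semigroup on the trace class whose generator maps $|\phi\rangle\langle\phi'|$ to $|G\phi\rangle\langle\phi'|+|\phi\rangle\langle G\phi'|+\sum_L|L\phi\rangle\langle L\phi'|$, for all $\phi,\phi'$ in that domain.

To apply this, take for $G$ a maximal dissipative extension~\cite{Phi59} of $-\ii H-\frac12\sum L^\dagger L$ from the span of the $|m\rangle$. On that span, $\phi\mapsto(L\phi)_L$ is an isometry for the form $-2\re\langle\phi,G\phi\rangle$. Orthogonal projection in the completion for this form extends it to a contraction on the domain of $G$.

Let $(P_t)$ be any semigroup as above. The norms $\|\LL(|m\rangle\langle m'|)\|_1$ grow polynomially, and the generator is closed. Hence $K(z)$ lies in its domain and is mapped to $\DD K(z)$, by~\eqref{eq:LK}. Since $K$ is entire in trace norm, $\tr(OP_sK(z))$ is $C^1$, entire in $z$, and solves $\partial_su=\DD u$. This and contractivity are all that Section~\ref{sec:exact} uses. Formula~\eqref{eq:rep} then determines $P_t$ on the operators $K(z)$, whose span is dense. So $(P_t)$ is unique.

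\subsection{Sampling the initial state}

\begin{lemma}\label{lem:initial}
Let $0\le\theta_0<\theta$ and suppose that $\tr(e^{\theta Q}\rho_0)<\infty$. Then there is a random $\sigma_0=w_0K(z_0)$ with $\E\sigma_0=\rho_0$ and with $\nn{\sigma_0}{\theta_0}$ deterministic.
\end{lemma}

\begin{proof}
Let $|x\rangle$, $x\in\C^M$, be the normalised coherent states, and put $X=S_{\theta_0}\rho_0S_{\theta_0}$. Since $S_\theta\rho_0S_\theta$ is bounded,
\[
\langle x|X|x\rangle\le C\,\|S_{\theta_0-\theta}|x\rangle\|^2\le C\exp\big(-(1-e^{\theta_0-\theta})|x|^2\big).
\]
As $X\ge0$, Cauchy--Schwarz shows that $k(x,y)=\pi^{-2M}\langle x|X|y\rangle$ is integrable. Let $I=\iint|k|$. The coherent-state resolution of the identity gives $X=\iint k(x,y)\,|x\rangle\langle y|\,\dd x\,\dd y$. Sample $(x,y)$ with density $|k|/I$, and set
\[
z_0=e^{-\theta_0q/2}(x,\bar y),\qquad w_0=I\,\frac{k(x,y)}{|k(x,y)|}\,e^{-(|x|^2+|y|^2)/2}.
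\]
Then $S_{\theta_0}\sigma_0S_{\theta_0}=I(k/|k|)\,|x\rangle\langle y|$ has trace norm $I$ and mean $X$.
\end{proof}

\end{document}
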